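\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\sF}{\mathsf F}
\newcommand{\sG}{\mathsf G}
\newcommand{\sI}{\mathsf I}
\newcommand{\bE}{\mathbf E}
\newcommand{\bh}{\mathbf h}
\newcommand{\bD}{\mathbf D}
\newcommand{\cB}{\mathcal B}

\begin{document}

\title{Spontaneous vectorization of Kerr black holes without ghosts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A recent no-go theorem states that a massive vector field on a hairless black hole cannot turn tachyonic without also developing ghost or gradient instabilities. The theorem relies on the eikonal approximation. We remove this approximation for axisymmetric perturbations of a Kerr black hole of mass $M$ and spin $a$, in the same theory, with vector mass $\mu$. If $a\le0.9M$, or if $\mu^2M^2\ge33/8$, we prove that the conclusion holds exactly: no growing mode exists for any coupling in the ghost-free window. For every $0<\mu^2M^2<33/8$ we prove that it fails. Near extremality there is an open set of spins and couplings, strictly inside the window, for which the field has purely growing, non-superradiant modes. Stationary vector clouds exist at threshold. The instability is caused by frame dragging acting on the magnetoelectric part of the curvature coupling, an effect that is absent from the eikonal dispersion relations.
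\end{abstract}

\maketitle

\section{Introduction}

A compact object can acquire scalar hair through a tachyonic instability of the hairless solution~\cite{DEF}, and for black holes the trigger can be rotation~\cite{Dima}. The analogous mechanism for a vector field, spontaneous vectorization~\cite{Ram}, has met a persistent obstacle. On static backgrounds the instability was found to be of ghost or gradient type, so that the evolution is pathological~\cite{GHZ1,Silva}.

Chiang, Garcia-Saenz and Sang~\cite{CGS} extended this obstruction to a class of Petrov type D spacetimes that includes Kerr. They showed that if the eikonal modes are free of ghost and gradient instabilities, then all of them have $\omega^2\ge0$. As they point out, the step from this statement to actual stability assumes that every instability is visible at short wavelengths. The evidence for that assumption comes from Schwarzschild~\cite{GHZ2}.

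Later work has gone around the theorem. \"Ozinan and Ramazano\u{g}lu~\cite{OR} obtain healthy growth in oscillating neutron stars by parametric resonance, so their vectorization is driven rather than spontaneous. Rotating vectorized black holes have been constructed with a coupling of $A_\mu A^\mu$ to curvature~\cite{KK}, but their onset requires the mass term to change sign, which the criteria of Ref.~\cite{CGS} exclude.

Here we test the assumption on Kerr without any approximation in the wavelength. We treat axisymmetric perturbations, since non-axisymmetric ones are subject to superradiant instabilities already at minimal coupling~\cite{Dolan}. Theorem~1 upgrades the no-go result to an exact one for $a\le0.9M$, and for all spins when $\mu^2M^2\ge33/8$. Theorem~2 shows that the exact statement is false for every smaller nonzero mass. To our knowledge, this is the first example of tachyonic vectorization of a black hole without ghost or gradient instabilities.

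Several of the methods are borrowed. Prabhu and Wald used the $t$--$\phi$ reflection to obtain a variational principle for growth rates~\cite{PW1}. Positivity of the axisymmetric energy of a minimally coupled Maxwell field was proved in Refs.~\cite{PW2,Gud}. The idea of placing negative-energy data deep in a near-extremal throat is due to Durkee and Reall~\cite{DR} and to Hollands and Ishibashi~\cite{HI}.

\section{Non-minimal coupling on the Kerr background}

On a Ricci-flat spacetime the coupling to the Einstein tensor drops out, and the theory of Ref.~\cite{CGS} reduces to a Proca field with Horndeski's interaction~\cite{Horn},
\begin{equation}
\mathcal L=-\tfrac14F_{\mu\nu}F^{\mu\nu}-\tfrac{\alpha}{4}C^{\mu\nu\rho\sigma}F_{\mu\nu}F_{\rho\sigma}-\tfrac12\mu^2A_\mu A^\mu ,\qquad \mu>0 .
\end{equation}
Our $\alpha$ is the constant $G_6$ of Ref.~\cite{GHZ2}. Since the background vector vanishes, metric perturbations decouple at linear order.

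Take $0\le a\le M$ and $r>r_+=M+\sqrt{M^2-a^2}$ in Boyer--Lindquist coordinates, and write
\[
x=\cos\theta,\quad s=\sin\theta,\quad R=r^2+a^2,\quad\rho^2=r^2+a^2x^2,\quad\Delta=R-2Mr .
\]
We use Carter's orthonormal frame,
\begin{equation}
e_0=\frac{R}{\rho\sqrt\Delta}(\partial_t+\Omega\,\partial_\phi),\quad
e_1=\frac{\sqrt\Delta}{\rho}\partial_r,\quad
e_2=\frac1\rho\partial_\theta,\quad
e_3=v\,e_0+\frac{\rho}{Rs}\partial_\phi ,
\end{equation}
where $\Omega=a/R$ and $v=as\sqrt\Delta/R$. Numerical indices on tensors refer to this frame. With $\Psi=M/(r-iax)^3$, the Weyl tensor has components~\cite{Chandra}
\begin{gather*}
-\tfrac12C_{0101}=\tfrac12C_{2323}=C_{0202}=C_{0303}=-C_{1212}=-C_{1313}={\rm Re}\,\Psi,\\
\tfrac12C_{0123}=-C_{0231}=-C_{0312}={\rm Im}\,\Psi .
\end{gather*}
Set $E_i=F_{i0}$ and $(B_1,B_2,B_3)=(F_{23},F_{31},F_{12})$. In these conventions the Kerr--Newman Coulomb field is $E_1+iB_1=Q/(r-iax)^2$. The Lagrangian becomes
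\begin{gather}
2\mathcal L={\rm Re}\Big[\epsilon_1(E_1+iB_1)^2+\epsilon_2\sum_{j=2,3}(E_j+iB_j)^2\Big]+\mu^2(A_0^2-A_1^2-A_2^2-A_3^2),\\
\epsilon_1=1+4\alpha\Psi\equiv F_1+iI_1,\qquad\epsilon_2=1-2\alpha\Psi\equiv F_2+iI_2 .
\end{gather}
The functions $F_1$ and $F_2$ are those of Ref.~\cite{CGS}. The other functions used there are $F_3=F_1$, $F_4=I_1-I_2$ and $X_1=X_2=\mu^2$. The ghost and gradient conditions of that paper are satisfied, all strictly, in the window
\begin{equation}\label{window}
-\tfrac12<\kappa<1,\qquad\kappa\equiv\frac{2M\alpha}{r_+^3},
\end{equation}
which extends the Schwarzschild bounds of Refs.~\cite{BJ,GHZ1}.

The vector $e_0$ is not normal to the surfaces of constant $t$. To account for this we define
\[
\bE=(E_1,E_2),\qquad\bh=(B_1-vE_2,\;B_2+vE_1),\qquad c=A_3-vA_0 .
\]
Substitution gives
\begin{align}\label{L}
2\mathcal L={}&\bE\cdot\sG\bE-2\bE\cdot\sI\bh-\bh\cdot\sF\bh+F_2(E_3^2-B_3^2)-2I_2E_3B_3\nonumber\\
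&+\mu^2\big[(1-v^2)A_0^2-2vA_0c-c^2-A_1^2-A_2^2\big],
\end{align}
with
\begin{equation}
\sF=\begin{pmatrix}F_1&0\\0&F_2\end{pmatrix},\qquad
\sG=\begin{pmatrix}F_1-v^2F_2&-vF_4\\-vF_4&F_2-v^2F_1\end{pmatrix},\qquad
\sI=\begin{pmatrix}I_1&-vF_2\\vF_1&I_2\end{pmatrix}.
\end{equation}
In Appendix~\ref{appA} we show that, for $r>r_+$ and in the closed window $-\frac12\le\kappa\le1$,
\begin{equation}\label{pos}
F_1,F_2\ge1-\frac{r_+^3}{r^3},\qquad v^2\le\frac19,\qquad\sG\ge\frac1{12}\sF .
\end{equation}
In the open window $F_1$ and $F_2$ are also bounded away from zero. The energy density
\begin{equation}\label{energy}
2\mathcal E=\bE\cdot\sG\bE+\bh\cdot\sF\bh+F_2(E_3^2+B_3^2)+\mu^2\big[(1-v^2)A_0^2+c^2+A_1^2+A_2^2\big]
\end{equation}
is then uniformly equivalent to the sum of squares of the frame components of $A$ and $F$.

Let $dV=\rho^2dr\,dx$ and $\mathcal H(t)=\int\mathcal E\,dV d\phi$. The same appendix shows that every smooth solution of compact spatial support, axisymmetric or not, obeys
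\begin{equation}\label{gronwall}
\mathcal H(t)\le e^{K|t|}\,\mathcal H(0),
\end{equation}
where $K$ does not depend on the solution. Thus the exact system has a positive energy, and growth rates are bounded independently of wavelength. In this precise sense the window \eqref{window} is free of ghost and gradient instabilities.

\section{Mode decomposition}

An axisymmetric mode with time dependence $e^{\gamma t}$, $\gamma\ne0$, can be written as
\begin{equation}\label{mode}
A=e^{\gamma t}\big[\Phi\,dt+b\,(d\phi-\Omega\,dt)+\gamma^{-1}(P_r\,dr+P_\theta\,d\theta)\big].
\end{equation}
The amplitudes $b$ and $\Pi\equiv(\Phi,P_r,P_\theta)$ depend on $r$ and $\theta$. Smoothness on the axis requires $b=O(s^2)$. Dropping the exponential, we have
\begin{equation}\label{comp}
\begin{gathered}
\bE=\hat\bE+(\nu b,0),\qquad\hat\bE=\frac R{\rho^2}\Big(\partial_r\Phi-P_r,\;\frac{\partial_\theta\Phi-P_\theta}{\sqrt\Delta}\Big),\qquad\nu=-\frac{R\,\Omega'}{\rho^2}=\frac{2ar}{R\rho^2},\\
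\bh=\frac1{Rs}\big(\partial_\theta b,\,-\sqrt\Delta\,\partial_rb\big),\qquad c=\frac{\rho b}{Rs},\qquad A_0=\frac{R\Phi}{\rho\sqrt\Delta},\qquad A_{1,2}=\frac{P_{1,2}}\gamma,\\
E_3=-\frac{\gamma b}{s\sqrt\Delta},\qquad B_3=\frac\cB\gamma,\qquad\cB=\frac{\sqrt\Delta}{\rho^2}(\partial_rP_\theta-\partial_\theta P_r).
\end{gathered}
\end{equation}
The term $\nu b$ is due to frame dragging. It contains no derivative of the field and is discarded in the eikonal limit.

We call \eqref{mode} a \emph{growing mode} if it is a nonzero smooth solution for $r>r_+$, with ${\rm Re}\,\gamma>0$ and finite $\mathcal H$. For $a<M$ this includes every solution of this form that is regular on the future horizon and decays exponentially at infinity. Indeed, the energy density of such a solution is $O(\Delta^{p-1})$ at the horizon for some $p>0$.

To obtain the mode equations we vary the action along a field of the form \eqref{mode} with $\gamma\to-\gamma$. The integrand is then independent of $t$. The replacement reverses the signs of $E_3$, $B_3$, $A_1$ and $A_2$ and leaves the other components unchanged. The field equations are therefore the stationarity conditions of
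\begin{align}\label{S}
S_\gamma=\int dV\Big\{&\bh\cdot\sF\bh+2\bE\cdot\sI\bh-\bE\cdot\sG\bE+\frac{\gamma^2F_2b^2}{s^2\Delta}+\frac{2I_2b\,\cB}{s\sqrt\Delta}\nonumber\\
&-\frac{F_2\cB^2+\mu^2(P_1^2+P_2^2)}{\gamma^2}+\mu^2\big[c^2+2vA_0c-(1-v^2)A_0^2\big]\Big\}.
\end{align}
Sorting the terms by their dependence on $b$, $\Pi$ and $\gamma$, we write
\begin{equation}\label{split}
S_\gamma=U[b]+\gamma^2T[b]+2Z(b,\Pi)-N_0[\Pi]-\gamma^{-2}N_1[\Pi].
\end{equation}
Here $Z$ is real, bilinear and independent of $\gamma$, and
\[
T=\int dV\frac{F_2b^2}{s^2\Delta},\quad
N_0=\int dV\big[\hat\bE\cdot\sG\hat\bE+\mu^2(1-v^2)A_0^2\big],\quad
N_1=\int dV\big[F_2\cB^2+\mu^2(P_1^2+P_2^2)\big]
\]
are non-negative by \eqref{pos}. The remaining form is
\begin{align}
U&=\int dV\big[F_1h_1^2+F_2(h_2-v\nu b)^2+2\nu I_1b\,h_1-\nu^2F_1b^2+\mu^2c^2\big]\nonumber\\
&=\int dV\big[F_1h_1^2+F_2(h_2-v\nu b)^2+(\mu^2+m^2)c^2\big],\label{U}
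\end{align}
where an integration by parts in $x$ has produced the induced mass term
\begin{equation}\label{m2}
m^2=\frac{2ars^2}{\rho^4}\Big(\partial_xI_1-\frac{2arF_1}{\rho^2}\Big),\qquad
m^2\big|_{x=0}=\frac{24\alpha Ma^2}{r^7}-\frac{4a^2F_1}{r^4}.
\end{equation}
This term vanishes without rotation, and it can be negative while all the eikonal conditions hold.

Let $\mathcal X$ and $\mathcal Y$ be the completions of the smooth, compactly supported amplitudes $b$ and $\Pi$ in the norms
\[
\|b\|^2=\int dV\Big(|\bh|^2+c^2+\frac{b^2}{s^2\Delta}\Big),\qquad\|\Pi\|^2=N_0+N_1 .
\]
All the forms in \eqref{split} are bounded on $\mathcal X\times\mathcal Y$. Appendix~\ref{appC} shows that the growing modes are exactly the nonzero stationary points of $S_\gamma$, ${\rm Re}\,\gamma>0$, in the complexification of this space.

\section{Exact no-go theorem}

Consider a growing mode. Varying \eqref{split} along $(\bar b,0)$ and along $(0,\bar\Pi)$ gives
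\[
U+\gamma^2T+Z(\bar b,\Pi)=0,\qquad Z(b,\bar\Pi)=N_0+\gamma^{-2}N_1 ,
\]
where the quadratic forms now denote their Hermitian extensions. Inserting the complex conjugate of the second relation into the first, we find
\begin{equation}\label{ray}
\gamma^2\big(T+|\gamma|^{-4}N_1\big)=-(U+N_0).
\end{equation}
The bracket on the left is positive: if it vanished, then $b=P=0$, hence $N_0=0$ and $\Phi=0$. So $\gamma$ is real and $U[b]<0$. In particular, growing modes never oscillate, and there are none if $U\ge0$.

The question is whether the gradient terms in \eqref{U} outweigh the negative part of $m^2$. In Appendix~\ref{appB} we prove, by explicit Hardy inequalities, that $U\ge0$ throughout the window in each of the following cases:
\begin{itemize}
\item $\alpha=0$, for any spin and mass;
\item $a\le0.9M$, for any mass;
\item $\mu^2M^2\ge33/8$, for any spin.
\end{itemize}
This establishes our first result.

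\medskip\noindent\textbf{Theorem 1.} \emph{Let $\alpha$ lie in the window \eqref{window}. If $a\le0.9M$, or if $\mu^2M^2\ge33/8$, there is no axisymmetric growing mode.}

\section{Spin-induced vectorization}

The mass bound in Theorem 1 cannot be improved.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $0<\mu^2M^2<33/8$ and let $n\ge1$. There is a $\delta>0$, depending only on $\mu M$ and $n$, such that for}
\begin{equation}\label{corner}
1-\delta<\frac aM\le1,\qquad-\frac12<\kappa<-\frac12+\delta
\end{equation}
\emph{there are at least $n$ linearly independent axisymmetric growing modes, all with real $\gamma>0$. If moreover $a<M$, then for the same $M$, $a$ and $\mu$ there is a coupling $\kappa_c\in(\kappa,0)$ that admits a nonzero, stationary, axisymmetric solution of finite energy.}

\medskip
All of these couplings lie in the window \eqref{window}. The rest of this section is the proof. From now on all amplitudes are real and $\gamma>0$.

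\subsection{An upper bound on the reduced action}

The form $S_\gamma$ is strictly concave in $\Pi$. We eliminate $\Pi$ by maximizing,
\begin{equation}\label{Q}
Q_\gamma[b]\equiv\max_{\Pi\in\mathcal Y}S_\gamma=U[b]+\gamma^2T[b]+\|Z(b,\cdot)\|_\gamma^2 ,
\end{equation}
where $\|\cdot\|_\gamma$ is the norm dual to $(N_0+\gamma^{-2}N_1)^{1/2}$. A nonzero element of the kernel of $Q_\gamma$, together with its maximizer $\Pi$, is a growing mode.

The last term in \eqref{Q} is nonlocal, so $U<0$ alone does not imply instability. To bound this term, let $C(r,x)$ be any smooth function of compact support in $r>r_+$, $|x|<1$, and define
\[
\bD=\frac1{Rs}\big(\partial_\theta C,\,-\sqrt\Delta\,\partial_rC\big).
\]
Because $\sG$ is positive,
\[
2\bE\cdot\sI\bh-\bE\cdot\sG\bE\le(\bD+\sI\bh)\cdot\sG^{-1}(\bD+\sI\bh)-2\nu bD_1-2\bD\cdot\hat\bE .
\]
On integrating the last term by parts, $\Phi$ drops out:
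\[
\int dV\,\bD\cdot\hat\bE=\int dr\,d\theta\,\big[\partial_\theta C\,(\partial_r\Phi-P_r)-\partial_rC\,(\partial_\theta\Phi-P_\theta)\big]=-\int dV\frac{C\,\cB}{s\sqrt\Delta}.
\]
We insert this in \eqref{S}, maximize pointwise over $\cB$ and $A_0$, and drop the negative terms in $P_1$ and $P_2$. The result is
\begin{gather}
Q_\gamma[b]\le W[b,C]+\gamma^2\int dV\,\frac{F_2^2b^2+(C+I_2b)^2}{F_2s^2\Delta},\label{upper}\\
W[b,C]\equiv\int dV\Big[(\bD+\sI\bh)\cdot\sG^{-1}(\bD+\sI\bh)+\bh\cdot\sF\bh-2\nu bD_1+\frac{\mu^2c^2}{1-v^2}\Big].\label{W}
\end{gather}
The functional $W$ is local and does not depend on $\gamma$.

\subsection{Trial fields in the extremal throat}

Set $M=1$ and go first to the limiting point $a=1$, $\kappa=-\frac12$, where
\[
\epsilon_1=1-(r-ix)^{-3},\qquad\epsilon_2=1+\tfrac12(r-ix)^{-3}.
\]
By \eqref{pos}, $W$ is well defined there for fields supported in $r>1$. Put $r=1+\lambda^3y$ and $x=\lambda u$, with $\lambda$ small, and choose
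\begin{equation}
b=\xi(y)\,\eta(u),\qquad C=-\int_{-1}^xI_1\,\partial_xb\;dx' .
\end{equation}
Here $\xi\in C_c^\infty(0,\infty)$, and $\eta\in C_c^\infty(\mathbb R)$ is odd. Since $I_1$ is odd in $x$, so is $I_1\partial_xb$. Hence $C$ vanishes outside a fixed bounded range of $u$ and is admissible. By construction $D_1=-I_1h_1$.

As $\lambda\to0$ we have, uniformly on the supports,
\begin{gather*}
F_1=6\lambda^2u^2+O(\lambda^3),\quad I_1=-3\lambda u+O(\lambda^3),\quad F_2\to\tfrac32,\quad I_2=O(\lambda),\quad v=O(\lambda^3),\quad\nu\to1,\\
\lambda h_1\to-\tfrac12\xi\eta',\quad h_2\to-\tfrac12y\xi'\eta,\quad c\to\tfrac12\xi\eta,\quad D_1\to-\tfrac32u\,\xi\eta',\quad D_2=O(\lambda).
\end{gather*}
It follows that
\[
\bD+\sI\bh=\big(-vF_2h_2,\;D_2+vF_1h_1+I_2h_2\big)=\big(O(\lambda^3),\,O(\lambda)\big).
\]
By \eqref{pos}, $\sG^{-1}\le12\,\sF^{-1}$ and $1/F_1=O(\lambda^{-3})$ on the supports. The first term of the integrand in \eqref{W} is therefore $O(\lambda^2)$. The third term tends to $3u\,\xi^2\eta\eta'$, which becomes $-\frac32\xi^2\eta^2$ after integration by parts. Thus
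\begin{equation}\label{limit}
\lim_{\lambda\to0}\frac{4W}{\lambda^4}=\int dy\,du\,\Big[6u^2\xi^2\eta'^2+\frac32y^2\xi'^2\eta^2+(\mu^2-6)\,\xi^2\eta^2\Big].
\end{equation}

The infimum of $\int y^2\xi'^2/\int\xi^2$ over $C_c^\infty(0,\infty)$ is $\frac14$. It is approached by $\xi=y^{-1/2}\chi(L^{-1}\ln y)$, with $\chi$ a bump function and $L\to\infty$. The same holds for $\eta$, by odd extension. Normalizing $\int\xi^2\eta^2=1$, we can therefore bring \eqref{limit} arbitrarily close to
\begin{equation}
\frac64+\frac38+\mu^2-6=\mu^2-\frac{33}8 .
\end{equation}
For $\mu^2<33/8$ we fix $\xi$ and $\eta$ that make \eqref{limit} negative. Then $W<0$ for all small $\lambda$.

Choose $n$ small values of $\lambda$ for which the radial supports are disjoint, and hold the resulting pairs $(b_i,C_i)$ fixed as functions of $r$ and $x$. Their supports are compact in $r>1$, so each $W[b_i,C_i]$ is continuous in $(a,\kappa)$ at the limiting point. All $n$ values thus remain negative in a region of the form \eqref{corner}. Since $W$ is local, \eqref{upper} shows that in this region $Q_\gamma$ is negative definite on the span of the $b_i$ for small $\gamma$.

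Equation \eqref{limit} has a simple reading. The $-6$ is the induced mass \eqref{m2} at the equator of the horizon. The angular stiffness $F_1$ is small there, and localizing the field costs only $\frac32$. What is left is a field on the AdS$_2$ throat with mass squared $\frac23(\mu^2M^2-\frac92)$ in units of the AdS$_2$ radius. This violates the Breitenlohner--Freedman bound $-\frac14$~\cite{BF} precisely when $\mu^2M^2<33/8$.

\subsection{Growing modes and stationary clouds}

Fix parameters in the region \eqref{corner} and define
\[
V[b]=\int dV\,\max(0,-m^2)\,c^2,\qquad Q_\gamma^+=Q_\gamma+V .
\]
By \eqref{U} and \eqref{Q}, and because $|\nu b|\le2|c|/r$, the form $Q_\gamma^+$ is equivalent to the squared norm of $\mathcal X$. It is norm-continuous in $\gamma>0$, since the same is true of $N_0+\gamma^{-2}N_1$. The form $V$ is compact on $\mathcal X$ (Appendix~\ref{appC}).

Let $\Lambda_1(\gamma)\ge\Lambda_2(\gamma)\ge\dots$ be the eigenvalues of $V$ relative to $Q_\gamma^+$. By the min-max principle~\cite{RS} they are continuous in $\gamma$, and:
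\begin{itemize}
\item for small $\gamma$ we have $\Lambda_n>1$, because $Q_\gamma$ is negative on an $n$-dimensional subspace;
\item for large $\gamma$ we have $\Lambda_1<1$, because $Q^+_\gamma\ge\gamma^2T$, while $V\le{\rm const}\cdot T$ by \eqref{m2}.
\end{itemize}
For each $j\le n$ there is consequently a $\gamma_j>0$ with $\Lambda_j(\gamma_j)=1$. The corresponding eigenfunction lies in the kernel of $Q_{\gamma_j}$. If several $\gamma_j$ coincide, the kernel has at least that multiplicity. This gives $n$ independent growing modes.

For the stationary solutions take $a<M$, set $P=0$ and omit the $\gamma$-dependent terms in \eqref{split}. The equations for $A_r$ and $A_\theta$ are then satisfied, because these components couple to $(b,\Phi)$ only through $E_3$, which vanishes. Define $Q_0[b]$ by maximizing over $\Phi$, now using the squared norms $\int dV(|\bh|^2+c^2)$ for $b$ and $N_0$ for $\Phi$. The derivation of \eqref{upper} gives $Q_0\le W$, and $V$ is still compact (Appendix~\ref{appC}). The top eigenvalue $\Lambda_1$ of $V$ relative to $Q_0+V$ is continuous in the coupling inside the window.

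At the given $\kappa$ we have $\Lambda_1>1$. At zero coupling, Eq.~\eqref{H0} gives $Q_0\ge U\ge\mu^2\int dV c^2$, so $\Lambda_1<1$. Hence $\Lambda_1=1$ at some $\kappa_c\in(\kappa,0)$, and the eigenfunction yields the required solution. This completes the proof of Theorem 2.

\section{Discussion}

The theorem of Ref.~\cite{CGS} remains correct as a statement about eikonal dispersion relations. Theorems 1 and 2 determine how far it extends to the axisymmetric dynamics on Kerr: ghost-free vectorization occurs for some spin and coupling if and only if $\mu^2M^2<33/8$, and only at spins above $0.9M$. The growing modes have zero azimuthal number, do not oscillate and are absent for $\alpha=0$, so they are unrelated to superradiance. Rotation is essential. For $a=0$ the energy $\mathcal H$ is positive and conserved by \eqref{div}, which excludes growth of any multipole on Schwarzschild.

We close with the limitations of these results.

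First, the parameter space is not completely charted. The value $0.9M$ is not claimed to be optimal, and we have not computed $\delta$. The construction needs both near-extremal spin and a coupling near the edge of the window, so we expect the unstable region to be narrow. We make no claim of astrophysical relevance.

Second, the analysis is linear. The stationary clouds are natural candidates for bifurcation points of hairy black holes, but we have not constructed such a branch or followed the instability to saturation.

Third, the solutions of Theorem 2 are smooth in the exterior, have finite energy, and are limits in energy of fields supported away from the horizon. We have not studied their pointwise regularity on the horizon itself.

Fourth, the coupling is of order $M^2$, so we treat the Lagrangian as exact, as does Ref.~\cite{CGS}. In an effective theory, higher operators could shift the unstable region.

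The term $\nu b$ in \eqref{comp} comes from differential rotation, which is also present on charged black holes and rotating stars. Eikonal no-go arguments for those backgrounds should be checked against the same effect.

\appendix

\section{Positivity and growth of the energy}\label{appA}

Let $z=r_+/r$, $\zeta=z^3$ and $\psi=\arctan(ax/r)$, so that $|\psi|\le\pi/4$. Then
\begin{equation}\label{w}
\epsilon_1=1+2\kappa w,\qquad\epsilon_2=1-\kappa w,\qquad w=\zeta\cos^3\!\psi\;e^{3i\psi},
\end{equation}
with $-\zeta/4\le{\rm Re}\,w\le\zeta$ and $|{\rm Im}\,w|\le\zeta$. In the closed window, $p\equiv\kappa\,{\rm Re}\,w$ lies in $[-\zeta/2,\zeta]$, and so $1-\zeta\le F_{1,2}\le3$. Also $F_{1,2}\ge\min(\frac12,1+2\kappa,1-\kappa)$.

The product $F_1F_2=(1+2p)(1-p)$ is concave in $p$, so it is bounded below by its endpoint values. For $\kappa\le0$ we have $p\in[-\zeta/2,\zeta/8]$ and $F_1F_2\ge1-\zeta$. For $\kappa\ge0$ we have $p\in[-\zeta/4,\zeta]$ and $F_1F_2\ge\min\{\frac58,(1-\zeta)(1+2\zeta)\}$. As $\zeta^2(1-\zeta)\le\frac4{27}$, both cases give
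\[
F_1F_2\ge3\kappa^2\zeta^2(1-\zeta).
\]
Next, $\Delta\le r^2(1-z)$ and $a/r\le z$ imply
\[
v^2\le\frac{(1-z)z^2}{(1+z^2)^2}\le\frac{z(1-z)}3\le\frac{1-\zeta}9 .
\]
The matrix $1-\sF^{-1/2}\sG\,\sF^{-1/2}$ has diagonal entries $v^2F_2/F_1$ and $v^2F_1/F_2$, each at most $\frac13$. Since $F_4=3\kappa\,{\rm Im}\,w$, its off-diagonal entry satisfies $v^2F_4^2/(F_1F_2)\le\frac13$. Its norm is thus at most $\frac13+\frac1{\sqrt3}<\frac{11}{12}$, which proves \eqref{pos}.

For \eqref{gronwall}, introduce
\[
\mathcal T^\mu{}_\nu=\delta^\mu_\nu\mathcal L-2\frac{\partial\mathcal L}{\partial F_{\mu\lambda}}F_{\nu\lambda}-\frac{\partial\mathcal L}{\partial A_\mu}A_\nu .
\]
The background is invariant under $\partial_t$ and $\partial_\phi$, so the currents $\mathcal T^\mu{}_t$ and $\mathcal T^\mu{}_\phi$ are conserved on solutions. With $X=\partial_t+\Omega\,\partial_\phi$ it follows that
\begin{equation}\label{div}
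\nabla_\mu(\mathcal T^\mu{}_\nu X^\nu)=\Omega'\,\mathcal T^r{}_\phi=-\nu s\sqrt\Delta\,\big(\mathcal T^1{}_3-v\,\mathcal T^1{}_0\big).
\end{equation}
The density $-\mathcal T^t{}_\nu X^\nu$ is the Legendre transform of \eqref{L} in $(E_1,E_2,E_3,A_0)$ at fixed $(\bh,B_3,c,A_1,A_2)$, which is \eqref{energy}. Since $\nu\sqrt\Delta$ is bounded, the right side of \eqref{div} is at most $K\mathcal E$ in absolute value. Integration and Gronwall's lemma give \eqref{gronwall}.

\section{Hardy inequalities}\label{appB}

For $a=0$ we have $m^2=0$ and there is nothing to prove, so let $a>0$. By density we take $b$ smooth and compactly supported in $r>r_+$. Define
\[
f=\frac{\rho^2b}R,\qquad\tau=\frac{a^2}{r^2},\qquad\sigma=\frac{a^2}{r_+^2},\qquad Y=\tan^2\psi=\tau x^2 .
\]
The condition $a\le0.9M$ implies $\tau\le\sigma\le\frac25$, because $a/M=2\sqrt\sigma/(1+\sigma)$ and $2\sqrt{10}/7>0.9$.

Using $h_2-v\nu b=-\sqrt\Delta\,\partial_rf/(s\rho^2)$ and $dx=\rho^2d\psi/(ar)$, we rewrite \eqref{U} as
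\begin{gather}
U=\int\frac{dr\,dx}{s^2}\Big[\frac{F_2\Delta}{\rho^2}(\partial_rf)^2+\mu^2f^2\Big]+\int dr\,\frac{ar}{R^2}\,J_k,\qquad k=-2\kappa z^3,\label{UJ}\\
J_k=\int_{-\psi_0}^{\psi_0}d\psi\,\big[F\,b'^2+(2I'-4F)\,b^2\big],\qquad F+iI=1-k\cos^3\!\psi\;e^{3i\psi}.
\end{gather}
In $J_k$ primes denote $\partial_\psi$, and $\psi_0=\arctan(a/r)$. The form $J_k$ is affine in $k$, and explicitly
\[
F=1-\frac{k(1-3Y)}{(1+Y)^3},\qquad I^2=\frac{k^2Y(3-Y)^2}{(1+Y)^6},\qquad I'=-\frac{3k(1-6Y+Y^2)}{(1+Y)^3}.
\]
A term $\int d\psi\,G\,b^2$ in $J_k$ contributes $\int dr\,dx\,a^2r^2Gf^2/\rho^6$ to $U$.

\subsection{Angular estimates}

\emph{The case $k=0$.} The function $b_0=\cos2\psi-\cos2\psi_0$ is positive inside the interval and obeys $-b_0''-4b_0=4\cos2\psi_0$. Writing $b=b_0g$ gives $J_0=\int[b_0^2g'^2+4\cos2\psi_0\,b^2/b_0]$, and therefore
\begin{equation}\label{H0}
J_0\ge\int d\psi\,\frac{2(1-\tau)(1+Y)}{\tau-Y}\,b^2\ge0 .
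\end{equation}
This settles $\alpha=0$.

\emph{The case $k=1$.} Here $F=Y(6+3Y+Y^2)/(1+Y)^3$, so $I^2/F\le\frac32(1+Y)^{-3}$. We use $Fb'^2\ge2Ibb'-I^2b^2/F$ and integrate by parts:
\begin{equation}\label{H1}
J_1\ge\int d\psi\Big(I'-\frac{I^2}F-4F\Big)b^2\ge-\int d\psi\,\frac{\frac92+6Y+15Y^2+4Y^3}{(1+Y)^3}\,b^2\ge-\frac92\int d\psi\,b^2 .
\end{equation}
The last step uses $Y\le1$.

\emph{The case $k=-2$.} Now $F\ge\frac12$, $F$ decreases with $Y$, and
\begin{equation}\label{H2}
J_{-2}=\int d\psi\Big[F\,b'^2-\frac{60Y+4Y^3}{(1+Y)^3}\,b^2\Big].
\end{equation}

\subsection{Positive coupling}

For $\alpha>0$, $J_k$ is a convex combination of $J_0$ and $J_{-2}$, and the radial gradient term in \eqref{UJ} is non-negative. It is enough to control \eqref{H2}.

Suppose $\mu^2M^2\ge33/8$. Since $\tau s^2=\tau-Y\le1-Y$, the negative term in \eqref{H2} subtracts from $\mu^2$ in \eqref{UJ} at most
\[
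\frac{(1-Y)(60Y+4Y^3)}{r^2(1+Y)^6}\le\frac{60Y}{M^2(1+Y)^6}\le\frac{60\cdot5^5}{6^6M^2}<\frac{33}{8M^2}.
\]
Hence $U\ge0$.

Suppose instead $\sigma\le\frac25$. Then $F\ge\frac56$ and $60Y+4Y^3\le61Y$. Equation \eqref{H0} gives $\int b'^2\ge\int14(1-Y)b^2/(2-5Y)$. So $J_{-2}\ge0$ provided that
\[
35(1-Y)(1+Y)^3\ge183\,Y(2-5Y).
\]
For $Y\le\frac25$ the left side is at least $35(1+Y)$. The inequality then follows from $915Y^2-331Y+35>0$, which holds because the discriminant is negative.

\subsection{Negative coupling}

Since $U$ is affine in $\alpha$ and non-negative at $\alpha=0$, it suffices to treat $\kappa=-\frac12$. Then $J_k=(1-z^3)J_0+z^3J_1$. We insert \eqref{H0} and \eqref{H1} in \eqref{UJ} and change variable to $z$, using $\Delta=r^2(1-z)(1-\sigma z)$. This gives $U\ge r_+^{-1}\int dx\,s^{-2}\mathcal R_x$, where
\begin{equation}\label{Rx}
\mathcal R_x=\int_0^1dz\Big\{\frac{F_2(1-z)(1-\sigma z)}{1+Y}z^2f'^2+\Big[\frac{\mu^2r_+^2}{z^2}+\frac{2(1-z^3)(1-\sigma z^2)}{(1+Y)^2}-\frac{9\sigma s^2z^5}{2(1+Y)^3}\Big]f^2\Big\}.
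\end{equation}
Primes now denote $\partial_z$, and $Y=Y_+z^2$ with $Y_+=\sigma x^2$.

From $(1-3Y)/(1+Y)^3\ge1-6Y$ we get $F_2\ge(1+z^3/2)(1-2Y)$. The coefficient of $z^2f'^2$ in \eqref{Rx} is therefore at least $c_xq_\sigma$, where
\[
c_x=\frac{1-2Y_+}{1+Y_+}\ge1-3x^2,\qquad q_\sigma=\big(1+\tfrac12z^3\big)(1-z)(1-\sigma z).
\]
For $q\ge0$ and any function $g$, expanding $q\,(zf'-gf)^2\ge0$ yields
\begin{equation}\label{Hr}
\int dz\,q\,z^2f'^2\ge-\int dz\,\big[(zqg)'+qg^2\big]f^2 .
\end{equation}

\emph{Large mass.} Let $\mu^2M^2\ge33/8$. We use \eqref{Hr} with $q=q_1\le q_\sigma$ and $g=z/[2(1-z)]$, for which
\[
-(zqg)'-qg^2=\tfrac14\big(z^2+\tfrac12z^5\big)-(1-z)\big(z+\tfrac54z^4\big)\ge\tfrac38z^5-\tfrac94(1-z).
\]
Hence
\[
\mathcal R_*\equiv\int dz\big[q_1z^2f'^2+\big(\tfrac{33}8-\tfrac92z^5\big)f^2\big]\ge\int dz\big[\tfrac{33}8(1-z^5)-\tfrac94(1-z)\big]f^2\ge0 .
\]
The square bracket in \eqref{Rx} is at least $\frac{33}8-\frac92(1-x^2)z^5$. For $x^2\ge\frac13$ this is positive, so $\mathcal R_x\ge0$. For $x^2\le\frac13$,
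\[
\mathcal R_x\ge(1-3x^2)\,\mathcal R_*+x^2\int dz\,\big(\tfrac{99}8-9z^5\big)f^2\ge0 .
\]

\emph{Moderate spin.} Let $\sigma\le\frac25$, so that $c_x>0$, and drop the mass term. Put $\Gamma_+=2(1-z^3)(1-\frac25z^2)$ and $\Gamma_-=\frac95z^5$. Since $\sigma s^2=\sigma-Y_+$, the square bracket in \eqref{Rx} is at least
\[
\frac{\Gamma_+}{(1+Y)^2}-\frac{(1-\frac52Y_+)\,\Gamma_-}{(1+Y)^3}\ge c_x(\Gamma_+-\Gamma_-).
\]
To check this inequality, note that $(1+Y)^{-2}\ge c_x$. If $z^2\ge\frac13$, then $(1+Y)^3\ge1+Y_+$, so the factor multiplying $\Gamma_-$ is at most $c_x$. If $z^2\le\frac13$, then $\Gamma_+>\Gamma_-$ and the left side is at least $(\Gamma_+-\Gamma_-)/(1+Y)^2$. It follows that
\[
\mathcal R_x\ge c_x\int dz\,\big[q_{2/5}\,z^2f'^2+(\Gamma_+-\Gamma_-)f^2\big].
\]
Finally we use \eqref{Hr} with $q=q_{2/5}$ and $g=1+z^2$. Direct expansion gives
\begin{align*}
10\big[\Gamma_+-\Gamma_--(zqg)'-qg^2\big]&=42z-74z^2+39z^3+4z^4-50z^5+59z^6-25z^7+7z^8-2z^9\\
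&=z(1-z)\big[(1-z)(42+10z+17z^2+28z^3-11z^4+9z^5+4z^6)+6z^7\big],
\end{align*}
which is non-negative on $[0,1]$. So $\mathcal R_x\ge0$, and all the cases needed for Theorem 1 are proved.

\section{Function spaces and regularity}\label{appC}

\emph{Growing modes belong to $\mathcal X\times\mathcal Y$.} By \eqref{comp}, a mode has finite energy exactly when $\|b\|$ and $\|\Pi\|$ are finite. Let $dr_*=R\,dr/\Delta$. Take a cutoff $\chi(r_*)$ equal to $1$ for $|r_*|\le L$ and to $0$ for $|r_*|\ge2L$, with $\dot\chi\equiv d\chi/dr_*=O(1/L)$. Replace
\[
b\to\chi b,\qquad\Phi\to\chi\Phi,\qquad P\to\chi P+\Phi\,d\chi .
\]
Every quantity in the norms is simply multiplied by $\chi$, except for
\[
h_2\to\chi h_2-\dot\chi\,\frac b{s\sqrt\Delta},\qquad\cB\to\chi\cB-\dot\chi\,\hat E_2,\qquad P_1\to\chi P_1+\dot\chi A_0 .
\]
The extra terms are $O(1/L)$ in $L^2(dV)$. The truncated fields thus converge to the mode, and the mode equations may be tested against any element of $\mathcal X\times\mathcal Y$.

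\emph{Compactness of $V$.} Equation \eqref{m2} gives $|m^2|\le{\rm const}\cdot s^2/r^4$, so $V[b]\le{\rm const}\int dr\,dx\,b^2/r^4$. Each of the regions $\Delta<\varepsilon$, $s^2<\varepsilon$ and $r>1/\varepsilon$ contributes at most $O(\varepsilon)\|b\|^2$. On the remaining compact set $\|b\|$ controls the $H^1$ norm, and Rellich's theorem applies. Hence $V$ is compact.

In the stationary problem the norm lacks the term $b^2/(s^2\Delta)$, so the region near the horizon needs another estimate. For $a<M$, $\Delta$ has a simple zero at $r_+$. The Cauchy--Schwarz inequality then gives, for each $x$ and for $r_+<r<r_++M$,
\[
b(r,x)^2\le{\rm const}\Big(1+\ln\frac M{r-r_+}\Big)\int_{r_+}^{r_++M}dr'\,\big[\Delta(\partial_rb)^2+b^2\big].
\]
The region $r-r_+<\varepsilon$ contributes $O(\varepsilon|\ln\varepsilon|)$ times the squared norm, and $V$ is again compact.

\emph{Stationary points are smooth.} A stationary point defines a locally square-integrable field $A$ of finite energy. Averaging test fields over $\phi$ shows that it solves the field equation as a distribution on $r>r_+$, including the axis. Taking the divergence gives $\nabla_\mu A^\mu=0$. The field also obeys $(\pounds_{\partial_t}+\Omega\,\pounds_{\partial_\phi}-\gamma)A=0$, with $\gamma=0$ in the stationary case. Its wave-front set is therefore confined to covectors $k$ with $k(e_0)=0$, which are spacelike.

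Add $\nabla_\nu\nabla_\mu A^\mu$ to the field equation, and suppose that the principal symbol at such a $k$ annihilates a polarization $\mathcal A$. Contracting with $k$ gives $k\cdot\mathcal A=0$. So $\mathcal A$ lies in the kernel of the kinetic part of $\mathcal L$, regarded as a quadratic form in $\mathcal A$ through $F=k\wedge\mathcal A$.

This field strength has electric part $\vec k\,\mathcal A_0$ and magnetic part $\vec k\times\vec{\mathcal A}$. Because $F_1,F_2>0$, the form is positive in $\mathcal A_0$ and negative definite in the part of $\vec{\mathcal A}$ transverse to $\vec k$. A real symmetric form with definite diagonal blocks of opposite signs is non-degenerate, whatever its off-diagonal block. Hence $\mathcal A\propto k$, and $k\cdot\mathcal A=0$ forces $\mathcal A=0$. The system is thus elliptic at every such $k$, and $A$ is smooth by microlocal elliptic regularity~\cite{Hor}.

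\begin{thebibliography}{99}
\bibitem{DEF} T. Damour and G. Esposito-Far\`ese, Phys. Rev. Lett. \textbf{70}, 2220 (1993).
\bibitem{Dima} A. Dima, E. Barausse, N. Franchini and T. P. Sotiriou, Phys. Rev. Lett. \textbf{125}, 231101 (2020).
\bibitem{Ram} F. M. Ramazano\u{g}lu, Phys. Rev. D \textbf{96}, 064009 (2017).
\bibitem{GHZ1} S. Garcia-Saenz, A. Held and J. Zhang, Phys. Rev. Lett. \textbf{127}, 131104 (2021).
\bibitem{Silva} H. O. Silva, A. Coates, F. M. Ramazano\u{g}lu and T. P. Sotiriou, Phys. Rev. D \textbf{105}, 024046 (2022).
\bibitem{CGS} H.-W. Chiang, S. Garcia-Saenz and A. Sang, \emph{No-go theorem for spontaneous vectorization}, arXiv:2605.13920.
\bibitem{GHZ2} S. Garcia-Saenz, A. Held and J. Zhang, \emph{Schwarzschild quasi-normal modes of non-minimally coupled vector fields}, arXiv:2202.07131.
\bibitem{OR} M. \"Ozinan and F. M. Ramazano\u{g}lu, \emph{Vectorization without pathologies}, arXiv:2612.04485.
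\bibitem{KK} B. Kleihaus and J. Kunz, \emph{Stationary Einstein-vector-Gauss-Bonnet black holes}, arXiv:2604.04568.
\bibitem{Dolan} S. R. Dolan, \emph{Instability of the Proca field on Kerr spacetime}, arXiv:1806.01604.
\bibitem{PW1} K. Prabhu and R. M. Wald, \emph{Black hole instabilities and exponential growth}, arXiv:1501.02522.
\bibitem{PW2} K. Prabhu and R. M. Wald, \emph{Stability of stationary-axisymmetric black holes in vacuum general relativity to axisymmetric electromagnetic perturbations}, arXiv:1708.03248.
\bibitem{Gud} N. Gudapati, \emph{A positive-definite energy functional for axially symmetric Maxwell's equations on Kerr-de Sitter black hole spacetimes}, arXiv:1710.11294.
\bibitem{DR} M. Durkee and H. S. Reall, Phys. Rev. D \textbf{83}, 104044 (2011).
\bibitem{HI} S. Hollands and A. Ishibashi, \emph{Instabilities of extremal rotating black holes in higher dimensions}, arXiv:1408.0801.
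\bibitem{Horn} G. W. Horndeski, J. Math. Phys. \textbf{17}, 1980 (1976).
\bibitem{Chandra} S. Chandrasekhar, \emph{The Mathematical Theory of Black Holes} (Oxford University Press, 1983).
\bibitem{BJ} J. Beltr\'an Jim\'enez, R. Durrer, L. Heisenberg and M. Thorsrud, JCAP \textbf{10}, 064 (2013).
\bibitem{BF} P. Breitenlohner and D. Z. Freedman, Ann. Phys. \textbf{144}, 249 (1982).
\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics IV} (Academic Press, 1978).
\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I} (Springer, 1983), Sec.~8.3.
\end{thebibliography}

\end{document}
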